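\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\vodd}{v_{\mathrm{odd}}}

\title{Near-Optimal Decomposition Bounds for Partition Polytopes and Odd-Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo proved that the partition polytope with cluster sizes $\kappa_1\ge\dots\ge\kappa_n$ has diameter at most $\kappa_1+\lceil\kappa_2/2\rceil$. We determine this diameter, up to an error of $O(\kappa_1^{2/3}+\kappa_1/\sqrt n)$, for all cluster sizes with $\kappa_n\ge2$.

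The same authors proved that Eulerian graphs of maximum degree $\Delta$ have path and cycle odd-covers of size at most $\lceil3\Delta/4\rceil$, and conjectured the bound $\Delta/2+O(1)$. We prove that this conjecture is equivalent to the bound $\Delta/2+O(1)$ on linear arboricity. It therefore follows from the recently announced proof of the linear arboricity conjecture for large $\Delta$.
\end{abstract}

\section{Introduction}

Many problems in graph theory ask how few paths, cycles, or linear forests are needed to build a given graph. For instance, the linear arboricity conjecture of Akiyama, Exoo, and Harary~\cite{AEH} says that $\lceil(\Delta+1)/2\rceil$ linear forests suffice to decompose any graph of maximum degree $\Delta$. Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{BDFNY} studied two problems of this kind in which the pieces may use edges outside the given graph: the diameter of partition polytopes, and the minimum size of path and cycle odd-covers. For each problem, we replace their upper bound by one that matches a lower bound up to lower-order terms.

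\medskip\noindent
\textbf{Notation.} Graphs are simple, multigraphs are loopless, and digraphs may have loops and parallel edges. A graph is \emph{Eulerian} if all its degrees are even, and a digraph is \emph{Eulerian} if $\deg^+(v)=\deg^-(v)$ for all $v$; neither needs to be connected. The maximum degree of $G$ is $\Delta(G)$, and the number of its odd-degree vertices is $\vodd(G)$. A \emph{(directed) linear forest} is a vertex-disjoint union of (directed) paths, and its \emph{endpoints} are its vertices of degree one. The \emph{linear arboricity} $\la(G)$ is the least number of linear forests decomposing $G$. We write $x^+:=\max\{x,0\}$. Implicit constants are absolute unless a subscript indicates otherwise.

\subsection{Diameters of partition polytopes}

Let $\kappa_1\ge\dots\ge\kappa_n$ be positive integers with sum $m$. A \emph{partition of shape} $\kappa=(\kappa_1,\dots,\kappa_n)$ is a map $p:[m]\to[n]$ from items to clusters with $|p^{-1}(i)|=\kappa_i$ for all $i$. The \emph{partition polytope} $\PP(\kappa)$ is the convex hull of the incidence matrices of these maps. Two partitions are adjacent on $\PP(\kappa)$ exactly when they differ by a \emph{cyclic exchange}, which takes a cyclic sequence of items from distinct clusters and puts each in the place of the next (see~\cite{B13}).

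Borgwardt~\cite{B13} showed that $\diam\PP(\kappa)\le\kappa_1+\kappa_2$. This was improved to $\kappa_1+\lceil\kappa_2/2\rceil$ in~\cite{BDFNY}, where a lower bound of roughly $4m/(3n)$ was also given. We show that the diameter is governed by
\[
\lambda=\lambda(\kappa):=\max\left\{\kappa_1,\ \max_{0\le j\le n}\frac{m+\kappa_1+\dots+\kappa_j}{n+j/2}\right\},
\]
which always lies between $\kappa_1$ and $4\kappa_1/3$.

\begin{theorem}\label{thm:pp}
Let $\kappa_1\ge\dots\ge\kappa_n\ge2$ be integers with sum $m\ge2\kappa_1$. Then
\[
\lambda-\frac{2\kappa_1}{n}\ \le\ \diam\PP(\kappa)\ \le\ \lambda+O\!\left(\kappa_1^{2/3}+\frac{\kappa_1}{\sqrt n}\right).
\]
\end{theorem}

The assumption $m\ge2\kappa_1$ is only a normalization. If it fails, then any two partitions have $2\kappa_1-m$ common items in the first cluster, and these need not move. Their presence does not affect our proof of the lower bound either. Both bounds then hold as computed for the shape $(m-\kappa_1,\kappa_2,\dots,\kappa_n)$.

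Thus the diameter is $(1+o(1))\lambda$ as $n$ and $\kappa_1$ tend to infinity, at any relative rate. For example, if a fixed fraction $\alpha>0$ of the clusters have size $K$ and the others have size $2$, then the diameter is asymptotic to $K\max\{1,4\alpha/(2+\alpha)\}$. In particular, adding small clusters can reduce the diameter by a quarter. In the parameters used in~\cite{B13,BDFNY}, we obtain the following bound for all shapes.

\begin{cor}\label{cor:pp}
For all integers $n\ge2$ and $\kappa_1\ge\dots\ge\kappa_n\ge1$,
\[
\diam\PP(\kappa)\le\max\{\kappa_1,4\kappa_2/3\}+O\big(\kappa_1^{2/3}+\kappa_1/\sqrt n\big).
\]
\end{cor}

The shapes $(\kappa_1,\kappa_2,\dots,\kappa_2)$ with $n$ large show that the main term is best possible for all $\kappa_1$ and $\kappa_2$.

\subsection{Odd-covers of graphs}

A \emph{path odd-cover} of a graph $G$ is a collection of paths in the complete graph on $V(G)$ whose symmetric difference is $G$. \emph{Cycle odd-covers} of Eulerian graphs are defined in the same way. Both have size at least $\Delta(G)/2$, and a path odd-cover also has size at least $\vodd(G)/2$ and at least $\la(G)$. Borgwardt, Buchanan, Culver, Frederickson, Rombach, and Yoo~\cite{BBCFRY} introduced these problems and proved the upper bound $\Delta(G)$ for Eulerian graphs. It was lowered to $\lceil3\Delta(G)/4\rceil$ in~\cite{BDFNY}, and Conjecture~1.6 of that paper asks for $\Delta(G)/2+O(1)$.

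We show that the error term for odd-covers is at most a constant multiple of the error term for linear arboricity. Let $a(n)$ be the least real number $a\ge1$ such that $\la(H)\le\Delta(H)/2+a$ for every graph $H$ on $n$ vertices.

\begin{theorem}\label{thm:odd}
Every graph $G$ on $n$ vertices admits a path odd-cover of size at most
\[
\max\left\{\frac{\vodd(G)}2,\ \frac{\Delta(G)}2+O(a(n))\right\}.
\]
If $G$ is Eulerian, then it also admits a cycle odd-cover of size at most $\Delta(G)/2+O(a(n))$.
\end{theorem}

Every graph $H$ is contained in an Eulerian graph of maximum degree at most $\Delta(H)+1$. Hence the conjecture is equivalent to the boundedness of $a(n)$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser~\cite{CDGHMM} proved that $a(n)=O(\log n)$. The recent preprint~\cite{LAC} announces a proof of the linear arboricity conjecture for large maximum degree, that is, the existence of a constant $\Delta_0$ such that
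\begin{equation}\label{eq:lac}
\la(H)\le\lceil(\Delta(H)+1)/2\rceil\qquad\text{whenever }\Delta(H)\ge\Delta_0.
\end{equation}
We quote~\eqref{eq:lac} without having checked its proof, and none of our theorems depends on it. Together with Vizing's theorem for smaller degrees, it gives $a(n)=O(1)$, so Theorem~\ref{thm:odd} settles the conjecture.

\begin{cor}[using~\eqref{eq:lac}]\label{cor:odd}
There is a constant $c$ such that every graph $G$ admits a path odd-cover of size at most $\max\{\vodd(G)/2,\Delta(G)/2+c\}$, and every Eulerian graph $G$ admits a cycle odd-cover of size at most $\Delta(G)/2+c$.
\end{cor}

For graphs with many vertices, the reduction loses only one path or cycle.

\begin{theorem}\label{thm:sparse}
There is a constant $C$ such that every Eulerian graph $G$ with at least $C\Delta(G)^2$ vertices admits a path odd-cover and a cycle odd-cover, each of size at most $\la(G)+1$.
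\end{theorem}

With~\eqref{eq:lac}, this gives $\Delta/2+2$ for large $\Delta$, while non-Hamiltonian $\Delta$-regular Eulerian graphs need $\Delta/2+1$ (see~\cite{BDFNY}).

\medskip\noindent
\textbf{Outline.} Section~\ref{sec:prelim} lists our tools. Theorem~\ref{thm:pp} and Corollary~\ref{cor:pp} are proved in Section~\ref{sec:pp}, and Theorems~\ref{thm:odd} and~\ref{thm:sparse} in Section~\ref{sec:odd}. Section~\ref{sec:end} describes what our arguments leave unresolved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Remainders of small degree}

In both problems, we first solve the instance up to a remainder of small degree. The following known bounds then deal with the remainder. The first is the bound of~\cite{B13}, applied to the misplaced items only.

\begin{lemma}[\cite{B13}]\label{lem:clean}
Let $p$ and $p'$ be partitions of the same shape. If for each cluster $i$ at most $t$ items $x$ satisfy $p'(x)=i\ne p(x)$, then $p$ and $p'$ are at distance at most $2t$.
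\end{lemma}

\begin{theorem}[\cite{BBCFRY}]\label{thm:old}
Every graph $R$ admits a path odd-cover of size at most $\max\{\vodd(R)/2,\allowbreak 2\lceil\Delta(R)/2\rceil\}$. If $R$ is Eulerian, then it admits a cycle odd-cover of size at most $\Delta(R)$.
\end{theorem}

\subsection{Balanced decompositions}

The next lemma is a standard consequence of the integrality of flows. The \emph{counts} of a digraph are its out-degrees, its in-degrees, and the number of edges from $u$ to $v$ for each ordered pair $(u,v)$.

\begin{lemma}\label{lem:round}
Let $G$ be a digraph, $\gamma\in[0,1]$, and $q$ a positive integer.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a subdigraph in which each count $x$ of $G$ becomes $\lfloor\gamma x\rfloor$ or $\lceil\gamma x\rceil$.
\item $G$ decomposes into $q$ subdigraphs in which each count $x$ of $G$ becomes at most $\lceil x/q\rceil$.
\end{enumerate}
If $G$ is Eulerian, then all these subdigraphs can be chosen Eulerian.
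\end{lemma}

\begin{proof}
Take two nodes $v_{\rm out},v_{\rm in}$ for each vertex $v$. Let the arc from $u_{\rm out}$ to $v_{\rm in}$ carry flow $\gamma$ times the number of edges from $u$ to $v$. Complete this to a circulation, using the arcs from $v_{\rm in}$ to $v_{\rm out}$ if $G$ is Eulerian, and one additional node otherwise. Some integral circulation rounds the flow on every arc up or down, which gives~(i). For~(ii), apply~(i) with $\gamma=1/q$ and use induction, noting that $x-\lfloor x/q\rfloor\le(q-1)\lceil x/q\rceil$.
\end{proof}

\begin{cor}\label{cor:multi}
Let $M$ be a multigraph on $n$ vertices with multiplicities at most $\mu\in\mathbb N$.
\begin{enumerate}[label=(\roman*)]
\item For each $\gamma\in[0,1]$, some $M'\subseteq M$ has $|\deg_{M'}(v)-\gamma\deg_M(v)|\le2$ for all $v$.
\item $M$ decomposes into at most $\Delta(M)/2+\mu(a(n)+1)$ linear forests.
\end{enumerate}
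\end{cor}

\begin{proof}
Orient $M$ so that parallel edges have the same direction, and apply Lemma~\ref{lem:round}. This gives~(i). It also splits $M$ into $\mu$ graphs of maximum degree at most $\Delta(M)/\mu+2$, which gives~(ii).
\end{proof}

\subsection{Signs and transversals}

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:bf}
If $z_1,\dots,z_k\in\mathbb R^d$ have $\ell_1$-norm at most $t$, then $\|\pm z_1\pm\dots\pm z_k\|_\infty\le2t$ for some choice of signs.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Spencer~\cite{ES}]\label{thm:es}
If no symbol occurs more than $(k-1)/16$ times in a $k\times k$ array, then there are $k$ cells, in distinct rows and distinct columns, that contain distinct symbols.
\end{theorem}

\section{Asymptotic diameters of partition polytopes}\label{sec:pp}

\subsection{Upper bound}

Taking $j$ to be the number of clusters larger than $\lambda/2$ in the definition of $\lambda$ gives
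\begin{equation}\label{eq:supply}
\sum_{i=1}^n(\kappa_i-\lambda/2)^+\le\sum_{i=1}^n(\lambda-\kappa_i).
\end{equation}
This inequality suggests the strategy. Cluster $i$ will receive up to $\lambda/2$ items directly, and each of its other $(\kappa_i-\lambda/2)^+$ items will make one stop on the way. During $\lambda$ exchanges, cluster $i$ has time to serve as a stop $\lambda-\kappa_i$ times, so~\eqref{eq:supply} says that there are enough stops.

We first solve a relaxed problem. Let $G$ be a digraph on $V$, and let $W$ be a set of additional vertices. Regard each edge of $G$ as an item, initially placed at its tail. In a \emph{step}, we choose a directed linear forest on $V\cup W$ and simultaneously move one item along each of its edges. A \emph{schedule} is a sequence of steps that brings every item to its head.

\begin{lemma}\label{lem:schedule}
There is a positive integer $B$ with the following property. Let $q,r$ be positive integers with $r$ even. Let $G$ be an Eulerian digraph on $V$ with $\deg^+(v)\le qd_v$ for integers $0\le d_v\le r$, and put
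\[
E:=\sum_{v\in V}(d_v-r/2)^+,\qquad F:=\sum_{v\in V}(r-d_v).
\]
Suppose that \textup{(a)} $E\le F+r|W|-Br^2$, or \textup{(b)} $E\le r(|W|-B)$. Then there is a schedule of $(q+1)(r+2)$ steps during which each $v\in V$ holds at most $\deg^+(v)+2r$ items and each $w\in W$ holds at most two.
\end{lemma}

We will fix the times at which items leave and arrive before deciding where they stop. For this purpose we use three kinds of \emph{tasks}. A \emph{direct move} leaves one vertex of $V$ and enters a different one, a \emph{departure} only leaves a vertex, and an \emph{arrival} only enters a vertex. We call the pair of times $\{2i-1,2i\}$ \emph{block $i$}.

\begin{lemma}\label{lem:times}
Let $r=2s$, and consider a set of tasks such that at most $r$ leave and at most $r$ enter each vertex. Suppose that $c$ disjoint departure--arrival pairs are \emph{coupled}, and that each vertex is entered by at most $s$ direct moves and at most $s$ coupled arrivals. Let the uncoupled departures and arrivals be divided into $g$ groups, none containing both kinds. Then the tasks can be given times in $[r+2]$ so that the following hold.
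\begin{enumerate}[label=(\roman*)]
\item At any one time, at most one task leaves and at most one task enters each vertex, and the direct moves contain no directed cycle.
\item Each group $Q$ uses only times in $[r]$, and has $|Q|/r+O(1)$ tasks at each of them.
\item Each coupled pair departs in some block $i\in[s]$ and arrives in block $i+1$. Each of the $4s$ possible pairs of times is used by $c/(2r)+O(g+1)$ coupled pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
We first assign blocks. Split the tasks leaving each vertex into two \emph{out-bundles} of size at most $s$. Split the tasks entering it into two \emph{in-bundles} of size at most $s$, with all direct moves in the first and all coupled arrivals in the second. Fill every second in-bundle to size exactly $s$ with dummy arrivals, which form one new group. Split each group of arrivals in two, according to whether its members lie in first or second in-bundles. It suffices to prove~(ii) for these refined groups. Finally, divide each group into \emph{packets} of size $s$ and at most one smaller packet.

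Form a bipartite multigraph with the out-bundles and the packets of arrivals on one side, and the in-bundles and the packets of departures on the other. Each direct move and each coupled pair is an edge joining its two bundles. Each other task is an edge joining its bundle and its packet. By K\H{o}nig's theorem, there is a proper edge-coloring with colors $1,\dots,s$. Every group $Q$ has $|Q|/s+O(1)$ tasks of each color. Since every second in-bundle has exactly one task of each color, subtraction shows that there are $c/s+O(g+1)$ coupled pairs of each color.

Put a task of color $i$ in block $i+1$ if it lies in a second in-bundle, and in block $i$ otherwise. Then move the uncoupled arrivals of block $s+1$ to block $1$. Within a block, each vertex is now left by at most two tasks and entered by at most two tasks, and at most one of the latter is a direct move. Every group $Q$ has $|Q|/s+O(1)$ tasks in each of the blocks $1,\dots,s$.

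We now take the blocks in increasing order and divide the tasks of each between its two times. Two tasks of the block \emph{conflict} if they leave the same vertex or enter the same vertex. An arrival conflicts with at most one task, and no two direct moves enter the same vertex. Hence each component of the conflict graph is a path on at most four tasks, and all its direct moves leave the same vertex. It has two complementary assignments of times that separate conflicting tasks.

The direct moves of the block have in-degree at most one, so their directed cycles are vertex-disjoint. Choose two moves on each cycle. They lie in different components, which we combine into a single unit, keeping the two assignments that give the chosen moves different times. No component is used twice, and each unused component is a unit by itself. Any choice of one assignment for each unit satisfies~(i).

Consider the following disjoint classes of tasks in the block: the members of each group, the coupled departures, and the two classes of coupled arrivals determined by their departure times. For each unit, record in each class the number of its tasks at the first time minus the number at the second. This vector has $\ell_1$-norm at most $8$, and switching the assignment negates it. By Theorem~\ref{thm:bf}, we can halve all classes simultaneously, up to an error of $O(1)$. This gives~(ii) and~(iii).
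\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Let $s=r/2$. By Lemma~\ref{lem:round}, decompose $G$ into Eulerian digraphs $G_1,\dots,G_q$ with out-degree at most $d_v$ at each $v$. Loops never move. Write $(d_v-s)^+=e'_v+e''_v$ with nonnegative integers $e'_v,e''_v$. In case~(a), we choose them so that
\begin{equation}\label{eq:quota}
\sum_ve'_v\le(r|W|-Br^2/2)^+,\qquad\sum_ve''_v\le(F-Br^2/2)^+.
\end{equation}
In case~(b), we take every $e''_v=0$. In each $G_j$, label the non-loop edges entering $v$ so that at most $\min\{d_v,s\}$ are \emph{direct}, at most $e'_v$ are \emph{fast}, and at most $e''_v$ are \emph{slow}.

The schedule has $q+1$ phases of $r+2$ steps. For $j\in[q]$, we create the following tasks.
\begin{itemize}
\item A direct edge of $G_j$ gives a direct move in phase $j$.
\item A fast edge $uv$ of $G_j$ gives a departure from $u$ coupled with an arrival at $v$, both in phase $j$.
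\item A slow edge $uv$ of $G_j$ gives a departure from $u$ in phase $j$ and an arrival at $v$ in phase $j+1$.
\item In case~(a), each $v\in V$ has $r-d_v$ \emph{slots}, each consisting of an arrival at $v$ in phase $j$ and a departure from $v$ in phase $j+1$.
\end{itemize}
Every phase satisfies the degree conditions of Lemma~\ref{lem:times}, and we apply that lemma to the phases in order. The departures of slow edges form one group and the arrivals of slots form another. The arrivals of slow edges, and separately the departures of slots, are grouped by the time of their task in the preceding phase. Thus $g\le2r+2$ in case~(a), and $g=0$ in case~(b).

We also give each $w\in W$ two slots from block $i$ to block $i+1$, for each $i\in[s]$ and each phase. For $\lfloor|W|/2\rfloor$ of these vertices, the slots have times $(2i-1,2i+1)$ and $(2i,2i+2)$. For the others, they have times $(2i-1,2i+2)$ and $(2i,2i+1)$. At most two slots of $w$ are open between consecutive steps.

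Call the pair of times of a slot, fast edge, or slow edge its \emph{type}. We claim that every type used by an edge has at least two more slots than edges. A slow type has at most $\sum_ve''_v/r^2+O(1)$ edges and $F/r^2+O(1)$ slots, by two applications of~(ii). A fast type has at least $\lfloor|W|/2\rfloor$ slots. By~(iii), it has at most $|W|/2-Br/4+O(r)$ edges in case~(a), and at most $|W|/2-B/2+O(1)$ edges in case~(b). With~\eqref{eq:quota}, the claim follows for a sufficiently large constant $B$.

Initially, let each step consist of its direct moves. Take the fast and slow edges $uv$ one at a time. If $uv$ has type $(\alpha,\beta)$, choose an unused slot of this type, say at $w$, and add the move $u\to w$ to step $\alpha$ and the move $w\to v$ to step $\beta$. All in-degrees and out-degrees within a step remain at most one. A cycle or loop arises only if $w$ is the first vertex of the path ending at $u$ in step $\alpha$, or the last vertex of the path starting at $v$ in step $\beta$; these paths may be trivial. At least three slots of the type are unused, and they lie at distinct vertices, so we can avoid both cases. Every step therefore remains a directed linear forest, and we obtain a schedule.

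A vertex of $W$ holds at most two items. During phase $j$, the items at $v\in V$ are edges of $G_j,\dots,G_q$ with tail $v$, edges of $G_1,\dots,G_j$ with head $v$, or occupants of slots (here $G_{q+1}$ is empty). As each $G_i$ is Eulerian, there are at most $\deg^+(v)+d_v+2(r-d_v)\le\deg^+(v)+2r$ of them.
\end{proof}

To turn steps into cyclic exchanges, we set aside a few items, which will travel from the end of each path to the start of the next.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pp}]
Put $K=\kappa_1$, $\theta=K^{2/3}$, and $\rho=\min\{K^{1/3},\sqrt n\}$. We must join two given partitions $p,p'$ by $\lambda+O(K/\rho)$ exchanges. By Lemma~\ref{lem:clean}, we may assume that $\rho$ exceeds a large absolute constant.

Call a cluster \emph{small} if its size is less than $\theta$, and \emph{large} if its size exceeds $\lambda/2$. Let $h$ be the number of large clusters; cluster $1$ is one of them. Choose a set $W$ of $(B+1)h$ small clusters, or all small clusters if there are fewer. We group the clusters into \emph{districts} as follows. Each cluster that is not small starts its own district. The members of $W$ join the districts of large clusters, at most $B+1$ in each. The other small clusters form districts of total size in $[\theta,2\theta)$, apart from a remainder of total size less than $\theta$, which joins the district of cluster $1$. The \emph{body} of a district consists of its clusters outside $W$.

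Let $V$ be the set of districts, and let $k_v\ge\theta$ be the size of district $v$. Define
\[
\lambda':=\lambda+2(B+2)\theta,\qquad q:=\lceil K/\rho\rceil,\qquad d_v:=\lceil k_v/q\rceil,
\]
and let $r$ be the least even integer with $r\ge\lambda'/q+4B+2$. Then $d_v\le r\le2\rho$.

We check the hypothesis of Lemma~\ref{lem:schedule}. A district without a large cluster has $k_v\le\lambda/2$, and so $d_v\le r/2$. Hence $E\le hr$, and~(b) holds if $|W|=(B+1)h$. Otherwise $W$ contains all small clusters, so $|V|+|W|=n$, and each district exceeds its non-small cluster in size by at most $(B+1)\theta$. Then~\eqref{eq:supply} gives
\[
\sum_{v\in V}\big(d_v+(d_v-r/2)^+\big)\le\frac{n\lambda}q+2n\left(\frac{(B+1)\theta}q+1\right)\le n\left(\frac{\lambda'}q+2\right).
\]
Subtracting from $nr$ yields $F+r|W|-E\ge4Bn\ge Br^2$, which is~(a).

Let $G_0$ be the Eulerian digraph on $V$ with an edge from the district of $p(x)$ to the district of $p'(x)$ for each item $x$. Apply Lemma~\ref{lem:round}(i) with $\gamma=(2B+4)K^{-1/3}$, and call the items of the resulting Eulerian subdigraph \emph{spare}. Each district is the destination of $O(\theta)$ spare items. It initially contains at least $\lfloor\gamma\theta\rfloor\ge2r$ of them, and at least $\lfloor\gamma K/2\rfloor\ge(B+1)\theta+2r$ if it has a large cluster. By rearranging $O(\theta)$ items within each district, we can fill all clusters in $W$ with spare items and leave at least $2r$ spare items in each body. This takes $O(\theta)$ exchanges, by Lemma~\ref{lem:clean}.

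Apply Lemma~\ref{lem:schedule} to the Eulerian digraph $G$ of non-spare items, identifying each $v\in V$ with its body. Body $v$ has size at least $\deg^+_G(v)+2r$, and each cluster in $W$ has size at least two. The schedule therefore never exceeds the size of a body or of a cluster in $W$. Consider a step with nontrivial paths $P_1,\dots,P_t$. The last vertex of each $P_i$ gains a non-spare item in this step, so it holds a spare item beforehand. Send that spare item to the first vertex of $P_{i+1}$, with indices modulo $t$. The moves now form a single directed cycle. Putting each moved item in the place of the next one realizes them as a cyclic exchange.

The whole schedule takes at most $(q+1)(r+2)=\lambda'+O(q+r)=\lambda+O(K/\rho)$ exchanges. Afterwards, every non-spare item is in the correct district. A small cluster lacks fewer than $\theta$ of its items. Any other cluster lacks only spare items and items lying in the small clusters of its district, so it lacks $O(\theta)$ items. By Lemma~\ref{lem:clean}, another $O(\theta)=O(K/\rho)$ exchanges reach $p'$.
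\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pp}]
By Lemma~\ref{lem:clean}, we may assume that $n\ge5$. Merge the singleton clusters in pairs, and merge a leftover singleton into any other cluster. Every cyclic exchange for the merged clusters is realized by one for the original clusters. Once the merged clusters are correct, each original cluster lacks at most one item, and two further exchanges suffice.

The merged shape has at least $(n-1)/2$ clusters, and its two largest sizes exceed $\kappa_1$ and $\kappa_2$ by at most two. Apply Theorem~\ref{thm:pp} to it, after normalizing if necessary. For any shape we have $m+\kappa_1+\dots+\kappa_j\le(n+j)\kappa_2+2\kappa_1$, and so $\lambda\le\max\{\kappa_1,4\kappa_2/3+2\kappa_1/n\}$. The corollary follows.
\end{proof}

\subsection{Lower bound}

We use the disjoint $2$-cycles of~\cite{B13} and~\cite[Section~3.2]{BDFNY}, with a measure of progress that depends on $j$. The argument also applies when some clusters are singletons.

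\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pp}]
Since $m\ge2\kappa_1$, some two partitions have disjoint first clusters. An exchange removes at most one item from a cluster, so the diameter is at least $\kappa_1$. This suffices if $n=2$, so assume that $n\ge3$ and fix $0\le j\le n$.

Define a metric on the clusters in which $2i-1$ and $2i$ are at distance $2$ for $i\le j/2$, and all other distinct pairs are at distance $1$. In one exchange, the items travel a total distance of at most $n+j/2$. Indeed, a cycle of length at least three uses each pair at most once. A $2$-cycle has total length $2$ or $4$, and the latter requires $j\ge2$.

Let $p'$ arise from $p$ by swapping $\kappa_{2i}$ items of cluster $2i-1$ with the items of cluster $2i$, for every $i\le n/2$. With $\kappa_{n+1}:=0$, we have $2\kappa_{2i}\ge\kappa_{2i}+\kappa_{2i+1}$. The total distance that the items must travel is therefore at least
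\[
\sum_{i\le n/2}2\kappa_{2i}+\sum_{i\le j/2}2\kappa_{2i}\ge m+\kappa_1+\dots+\kappa_j-2\kappa_1.
\]
Dividing by $n+j/2$ completes the proof.
\end{proof}

\section{Near-optimal path and cycle odd-covers}\label{sec:odd}

Throughout this section, all multigraphs have the same vertex set $V$ of size $n$, and $a:=a(n)$. Sums of multigraphs add multiplicities, and $M\equiv M'$ means that the multiplicities agree modulo $2$. We allow the empty graph as a path or cycle, and a doubled edge as a cycle, since these can be dropped from an odd-cover. Given a list of linear forests, the \emph{load} $\ell(v)$ is the number of forests that have $v$ as an endpoint.

A linear forest can be completed to a path, or to a cycle, by adding a matching on its endpoints. Doing so for a whole list adds at most $\ell(v)$ edges at $v$. The main task is therefore to make the loads small.

\begin{prop}\label{prop:main}
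For every graph $G$, there are $k=\lfloor\Delta(G)/2\rfloor$ linear forests $F_1,\dots,F_k$ with all loads $O(1)$, and a graph $R$ with $\Delta(R)=O(a)$, such that $G\equiv F_1+\dots+F_k+R$.
\end{prop}

In a minimum linear forest decomposition of a regular graph, all loads are automatically $O(a)$. The difficulty comes from vertices of smaller degree, which may be endpoints of many forests. We will process $G$ in three portions, and let the unused degree of these vertices in the later portions absorb the edges added in the earlier ones.

\subsection{Refining linear forest odd-covers}

Suppose that $u$ and $v$ are endpoints of different components in both $F_i$ and $F_j$, where $i\ne j$. Following~\cite{BBCFRY}, we may \emph{join} them by adding $uv$ to both forests. This preserves linear forests and their sum modulo $2$. It lowers two loads and raises none, so any sequence of joins terminates.

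\begin{lemma}\label{lem:join}
If no join is possible in $F_1,\dots,F_k$, then $\sum_{v\in U}\ell(v)\le2k+|U|\sqrt k$ for every $U\subseteq V$.
\end{lemma}

\begin{proof}
Let $F_i$ have $p_i$ endpoints in $U$. At least $((p_i-2)^+)^2$ ordered pairs of them lie in different components of $F_i$. No pair has this property for two values of $i$, so $\sum_i((p_i-2)^+)^2\le|U|^2$. By the Cauchy--Schwarz inequality, $\sum_ip_i\le2k+|U|\sqrt k$.
\end{proof}

To \emph{cut} $F_i$ at $w$ is to delete an edge $ww_i$ from it; if $w$ is isolated in $F_i$, we delete nothing and set $w_i:=w$. Suppose that $v$ has degree at most one in each of two forests $F_i,F_j$, and that $w\ne v$ is adjacent to $v$ in neither. To \emph{tie $v$ to $w$} in these forests, cut both at $w$, deleting the edge that leads towards $v$ whenever $v$ and $w$ are in the same component, and then add $vw$ to both. The results are linear forests, and their sum modulo $2$ changes only by the deleted edges. This is a P\'osa rotation, as used for linear forests in~\cite{CDGHMM}, performed in two forests at once.

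\begin{lemma}\label{lem:spread}
Let $F_1,\dots,F_k$ be linear forests, and let $b:V\to\mathbb R_{\ge0}$ satisfy $\sum_v(\ell(v)-b(v))^+\le2n$. Then $\sum_iF_i\equiv\sum_iF'_i+R$, where $\Delta(R)=O(1)$ and $F'_1,\dots,F'_k$ are linear forests in which each $v$ has load at most $b(v)+O(1)$.
\end{lemma}

\begin{proof}
If $n\le6$, take all $F'_i$ empty. Otherwise, allot $\lfloor(\ell(v)-b(v))^+/2\rfloor$ operations to each $v$, using the initial loads. There are at most $n$ operations in total. In an operation for $v$, take two forests $F_i,F_j$ having $v$ as an endpoint, and tie $v$ to a vertex $w$ chosen below. If there are no two such forests, skip the operation. A tie lowers the load of $v$ by two. We say that it \emph{touches} $w,w_i,w_j$. The load of a touched vertex, and the number of deleted edges at it, each increase by at most two.

Call a vertex \emph{saturated} once it has been touched $30$ times. There are at most $n/10$ saturated vertices. We choose $w$ so that neither it nor any of its neighbors in $F_i$ or $F_j$ is saturated or equal to $v$. This excludes at most $5n/10+3<n$ vertices. Thus no vertex is touched more than $30$ times. The final load of $v$ is at most $b(v)+62$, and the sum $R$ of the deleted edges has maximum degree at most $60$.
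\end{proof}

\subsection{Vertices of smaller degree}

Let $0\le D\le n$ and $S\subseteq V$. A multigraph is \emph{$(D,S,t)$-balanced} if its multiplicities are at most $t$, all its degrees are at most $D+ta$, and its degrees outside $S$ are at least $D-ta$.

\begin{lemma}\label{lem:portion}
Let $M$ be $(D,S,t)$-balanced. Then $M$ is congruent to a sum of at most $D/2$ paths and a graph $R$ whose degrees are $O_t(a)$ outside $S$ and at most $\sqrt n+O_t(a)$ on $S$. If $|S|^2D\le n^2$, then we can take $\Delta(R)=O_t(a)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:multi}, $M$ decomposes into at most $D/2+O_t(a)$ linear forests. Keep $k=\lfloor D/2\rfloor$ of them, adding empty ones if necessary, and put the others into $R$. A vertex outside $S$ has total degree at least $2k-O_t(a)$ in the kept forests, so its load is $O_t(a)$. Perform joins for as long as possible.

Set $b(v)=\ell(v)$ outside $S$ and $b(v)=\sqrt n$ on $S$. Lemma~\ref{lem:join}, applied to $\{v\in S:\ell(v)>\sqrt n\}$, gives $\sum_v(\ell(v)-b(v))^+\le2k\le n$. If $|S|^2D\le n^2$, set $b=0$ on $S$ instead; the sum is then at most $2k+|S|\sqrt k\le2n$. In either case, apply Lemma~\ref{lem:spread} and complete each forest to a path. These two steps add at most $b(v)+O(1)$ edges at $v$ to $R$. Finally, reduce $R$ modulo $2$.
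\end{proof}

The next lemma shrinks $S$, and then shrinks $D$ if $S$ is still large.

\begin{lemma}\label{lem:reduce}
Let $M$ be $(D,S,t)$-balanced. Then there are $S'\subseteq S$ and $\varepsilon\in(0,1]$ with $\varepsilon|S'|\le\sqrt n$ such that $M$ is congruent to a sum of at most $(1-\varepsilon)D/2$ paths and an $(\varepsilon D,S',O_t(1))$-balanced multigraph.
\end{lemma}

\begin{proof}
Let $H$ be a graph with all edges inside $S$ that is maximal subject to
\[
\deg_M(v)+2\deg_H(v)\le\max\{D,\deg_M(v)\}\qquad\text{for all }v.
\]
Let $S'$ be the set of $v\in S$ with $\deg_M(v)+2\deg_H(v)\le D-2$. By maximality, $S'$ is a clique of $H$. Let $H'$ be $H$ without the edges of this clique, and put $M^*:=M+2H'\equiv M$. Then $M^*$ is $(D,S',t+2)$-balanced, and
\begin{equation}\label{eq:room}
\deg_{M^*}(v)\le D-2|S'|\qquad\text{for all }v\in S'.
\end{equation}
If $|S'|\le\sqrt n$, we are done with $\varepsilon=1$.

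Otherwise, let $\varepsilon=\sqrt n/|S'|$. By Corollary~\ref{cor:multi}, write $M^*=M_1+M_2$, where the degrees of $M_2$ are within $2$ of $\varepsilon$ times those of $M^*$. Then $M_1$ is $((1-\varepsilon)D,S',t+4)$-balanced, so Lemma~\ref{lem:portion} replaces it by at most $(1-\varepsilon)D/2$ paths and a graph $R$. The multigraph $M_2+R$ has multiplicities at most $t+3$, and its degrees outside $S'$ are within $O_t(a)$ of $\varepsilon D$. By~\eqref{eq:room}, its degrees on $S'$ are at most
\[
\varepsilon(D-2|S'|)+\sqrt n+O_t(a)\le\varepsilon D+O_t(a).
\]
Thus $M_2+R$ is the required multigraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\Delta=\Delta(G)$, so that $G$ is $(\Delta,V,1)$-balanced. Apply Lemma~\ref{lem:reduce} twice, obtaining sets $S_1\supseteq S_2$ and numbers $\varepsilon_1,\varepsilon_2$. Put $D=\varepsilon_1\varepsilon_2\Delta$. Then $G$ is congruent to a sum of at most $(\Delta-D)/2$ paths and a $(D,S_2,O(1))$-balanced multigraph. Moreover,
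\[
|S_2|^2D\le(\varepsilon_1|S_1|)(\varepsilon_2|S_2|)\Delta\le n^2.
\]
By the last statement of Lemma~\ref{lem:portion}, $G$ is therefore congruent to a sum of $\lfloor\Delta/2\rfloor$ paths and a graph of maximum degree $O(a)$. These paths have total load at most $n$, and Lemma~\ref{lem:spread} with $b=0$ finishes the proof.
\end{proof}

\subsection{Path and cycle odd-covers}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take $F_1,\dots,F_k$ from Proposition~\ref{prop:main}. Completing them to cycles gives $G\equiv C_1+\dots+C_k+R'$ for a graph $R'$ with $\Delta(R')=O(a)$. If $G$ is Eulerian, then so is $R'$, and Theorem~\ref{thm:old} gives the required cycle odd-cover.

For paths, we must also control the ends. Let $o=\vodd(G)/2$. We choose two sequences of vertices $x_1,\dots,x_k$ and $y_1,\dots,y_k$ with no vertex in common. The first $\min\{o,k\}$ terms of each are distinct odd-degree vertices of $G$. The remaining terms are even-degree vertices, each used twice, except that the last one in each sequence may be used once. This is possible because $2k\le n$. If $P_1,\dots,P_k$ are paths whose ends are these $2k$ terms, then $G+\sum_iP_i$ has at most $\max\{2o-2k,2\}$ vertices of odd degree.

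Orient every component of every $F_i$ as a directed path. We claim that the $x_i$ can be reordered so that each vertex is the successor of $x_i$ in $F_i$ for at most $64$ indices $i$. We may assume that $k\ge32$. Form a $k\times k$ array whose $(i,j)$ entry is the successor of $x_j$ in $F_i$, or a new symbol if there is none. Each vertex occurs at most twice in each row. Since $\lfloor(k-1)/16\rfloor\ge k/32$, we can replace its occurrences by $64$ symbols, each used at most $(k-1)/16$ times. Theorem~\ref{thm:es} now proves the claim. Reorder the $y_i$ in the same way.

Delete from $F_i$ the edges leaving $x_i$ and $y_i$, if present. In total, $O(1)$ edges are deleted at each vertex, so the loads remain $O(1)$. Now $x_i$ and $y_i$ are the last vertices of two different, possibly trivial, components of $F_i$. Link these two components and all other nontrivial components into a path $P_i$ from $x_i$ to $y_i$. Over all $i$, this adds at most $\ell(v)+2$ edges at any vertex $v$. Hence $G\equiv\sum_iP_i+R''$ for a graph $R''$ with $\Delta(R'')=O(a)$ and $\vodd(R'')/2\le\max\{o-k,1\}$. By Theorem~\ref{thm:old}, $G$ has a path odd-cover of size at most $k+\max\{o-k,O(a)\}$.
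\end{proof}

When $n$ is large, we can keep the ties apart and turn the remainder into a single path or cycle.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $G$ has an edge. Decompose it into $k=\la(G)\le\Delta(G)+1$ linear forests, and perform joins for as long as possible. All loads are even because $G$ is Eulerian. At each vertex $v$, pair up the forests having $v$ as an endpoint, and call each resulting pair $(v,\{i,j\})$ a \emph{token}. Among four common endpoints of $F_i$ and $F_j$, the first could be joined to one of the others. Hence there are at most $3\binom k2$ tokens. Mark their vertices.

We will cut at $O(k^2)$ vertices, each time in at most two forests. We always use a \emph{new} vertex $w$, meaning that $w$ and its neighbors in these forests are unmarked, and we then mark them all. Each marked vertex excludes at most five choices, so a new vertex exists if $C$ is large. Unmarked vertices have degree $0$ or $2$ in every forest. When $F_i$ and $F_j$ are cut at $w$, the deleted edges sum modulo $2$ to a path from $w_i$ to $w_j$, which is a single vertex if $w_i=w_j$. Call this path a \emph{connector}, with \emph{$i$-end} $w_i$ and \emph{$j$-end} $w_j$.

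For each token $(v,\{i,j\})$, tie $v$ to a new vertex in $F_i$ and $F_j$. Then, for each pair $i<j$, cut $F_i$ and $F_j$ at a new vertex and tie it to another new vertex in these forests. Now $G$ is congruent to the sum of the forests and the connectors. The connectors are vertex-disjoint, and the endpoints of $F_i$ are exactly the $i$-ends.

For the cycle odd-cover, choose for each $i$ a perfect matching $N_i$ on the $i$-ends such that $F_i+N_i$ is a cycle. The sum $Z$ of the connectors and all $N_i$ is a vertex-disjoint union of cycles, and $G\equiv\sum_i(F_i+N_i)+Z$. Choose the matchings to minimize the number of nontrivial components of $Z$. Suppose that edges $xy,x'y'\in N_i$ lie in different components of $Z$, where $x,y,x',y'$ occur in this order along $F_i+N_i$. Replacing them by $xx',yy'$ keeps $F_i+N_i$ a cycle and merges the two components, a contradiction. So each $N_i$ lies in one component of $Z$. For every $i<j$, some connector has both an $i$-end and a $j$-end, so these components coincide. Thus $Z$ is a single cycle.

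For the path odd-cover, we make further cuts before choosing the matchings. For $i=0,\dots,k$ in turn, take a new vertex $z_i$ and cut $F_i$ and $F_{i+1}$ there, ignoring $F_0$ and $F_{k+1}$. Choose the cut in $F_i$ so that $z_i$ and $z_{i-1}$ end up in different components. These cuts give further connectors; the one at $z_0$ runs from $z_0$ to a $1$-end, and the one at $z_k$ runs from $z_k$ to a $k$-end. In $F_i$, each of $z_{i-1},z_i$ is either an endpoint that is not an $i$-end, or an isolated $i$-end. Hence there is a perfect matching $N_i$ on the $i$-ends such that $F_i+N_i$ is a path from $z_{i-1}$ to $z_i$. This time $Z$ is a vertex-disjoint union of cycles and one path from $z_0$ to $z_k$. The replacement above keeps $F_i+N_i$ a path with the same ends. It still merges two components of $Z$, since at least one of them is a cycle. The same minimal choice therefore makes $Z$ a single path.
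\end{proof}

\section{Concluding remark}\label{sec:end}

Our results stop short of exact values in both problems. Theorem~\ref{thm:pp} does not give the asymptotic diameter for a fixed number of clusters, and its error term is too large to imply the additive constant in Conjecture~1.3 of~\cite{BDFNY}. The hypothesis $\kappa_n\ge2$ is used only to store two items in each cluster of $W$, and we expect that the formula remains true without it. For odd-covers, the constant in Corollary~\ref{cor:odd} is large, and Theorem~\ref{thm:sparse} suggests that the best one is small. We do not know whether $\Delta/2+1$ paths, or $\Delta/2+1$ cycles, suffice for every Eulerian graph of maximum degree $\Delta$.

\end{document}
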